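\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Scalar fields of arbitrary mass at time-like infinity:
optimal conformal regularity and the crossover problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Einstein-scalar field equations with cosmological constant
$\lambda>0$ and any mass $m>0$, we determine the differentiability of the
conformal structure at future time-like infinity. It is always at least
$C^2$. Unless the asymptotic data are of a rigid, explicitly described type,
the degree we obtain cannot be improved by any choice of conformal factor or
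coordinates. Friedrich's case $3m^2=2\lambda$ without cubic coupling is the
only one in which the boundary is always smooth. A $C^3$ continuation across
the boundary into a second solution exists for all asymptotically de Sitter
solutions if and only if $5\lambda/12<m^2<3\lambda/4$, with one condition on
the potential at $m^2=9\lambda/16$.
\end{abstract}

\section{Introduction}

Penrose's {\it conformal cyclic cosmology} \cite{Pen} requires that the
conformal structure of an exponentially expanding space-time be continued
through its infinite future. In vacuum, and for Maxwell and Yang-Mills
fields, Friedrich showed that the field equations provide such a continuation
for an open set of Cauchy data \cite{F86,F91}. Rest mass breaks conformal
covariance, and it is much less clear how much of the conformal boundary
survives it. The basic example is the system
\begin{gather}
\hat R_{\mu\nu}-\tfrac12\hat R\,\hat g_{\mu\nu}+\lambda\,\hat g_{\mu\nu}
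=\kappa\,\hat T_{\mu\nu},\qquad
\hat\nabla^\mu\hat\nabla_\mu\phi=m^2\phi+V'(\phi),\label{eq}\\
\hat T_{\mu\nu}=\hat\nabla_\mu\phi\,\hat\nabla_\nu\phi
-\left(\tfrac12\hat\nabla^\pi\phi\,\hat\nabla_\pi\phi
+\tfrac12m^2\phi^2+V(\phi)\right)\hat g_{\mu\nu},\notag
\end{gather}
with $\lambda,\kappa,m>0$ and $V=\mu\,\phi^3+\phi^4\,U(\phi)$, $U$ smooth.
Friedrich \cite{F15} discovered that the conformal field equations for this
system are regular when
\[
(*)\qquad\qquad m^2=\tfrac23\,\lambda,\qquad \mu=0,
\]
and deduced that an open set of solutions then extends smoothly across
$\cJ^+$. He asked what this condition means for the asymptotic behaviour of
the solutions, and whether there is a range of masses for which the conformal
structure can be continued in a unique way. The question is raised again in
\cite{F23}, where $(*)$ remains the only case of a massive scalar field for
which such an extension is known.

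We treat all masses and all potentials of the above form. Let $\alpha$ be a
root of $\alpha(3-\alpha)=3m^2/\lambda$ with smallest real part, so that the
field behaves like $\psi\,\rho^\alpha$ in terms of a boundary defining
function $\rho$. In the usual Gauss gauge the rescaled metric contains the
term $\psi^2\rho^{2\alpha}$. For light fields it is not even $C^1$.
Theorem \ref{main} shows that the conformal structure is two derivatives
better. It is of class $C^{2+2\alpha}$ if $m^2<3\lambda/4$ and $C^{4,1}$ if
$m^2>3\lambda/4$, with logarithmic terms at three exceptional masses.

These degrees are optimal in an invariant sense. A singular term in one form
of the field equations does not exclude a smooth boundary; the
Robertson-Walker solutions are conformally flat for every mass. We therefore
compute a conformal invariant along null geodesics, and find that its first
non-smooth term is a multiple of the trace-free Ricci tensor of the boundary
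metric $|\psi|^{2/\alpha}h$ (complex powers are used for heavy fields). In
particular, if $m^2\le3\lambda/4$ and $(*)$ fails, a smooth conformal boundary
is possible only if $\psi\equiv0$ or this metric has constant curvature.

Theorem \ref{cross} answers the question about the range of masses. The
natural requirement is a $C^3$ continuation, because the rescaled Weyl tensor
then passes continuously through the boundary. Every asymptotically de Sitter
solution has one precisely if
\[
(**)\qquad \tfrac5{12}\,\lambda<m^2<\tfrac34\,\lambda,\quad\mbox{and}\quad
U(0)+8\mu^2=\tfrac{27}{256}\ \mbox{ in case }\ m^2=\tfrac9{16}\,\lambda,
\]
where the condition on the potential refers to units with $\lambda=3$,
$\kappa=1$. In this range the second solution is determined uniquely by a
gauge independent junction condition, which reduces to Friedrich's extension
under $(*)$. Light fields fail for lack of regularity. Heavy fields have the
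most regular boundaries, but they fail because of a sign in the momentum
constraint along the curves where the asymptotic field vanishes.

Future stability for (\ref{eq}) is due to Ringstr\"om \cite{Rin}. Late time
expansions were studied by Rendall \cite{Ren} in vacuum and by Bieli
\cite{Bie} for scalar fields. Their anti-de Sitter counterparts, including
the constraint at infinity, are familiar from holography \cite{HSS}.
Fournodavlos \cite{Fou} treats the massless field, and Hintz \cite{Hin} and
Leimbacher \cite{Lei} treat the vacuum equations in all dimensions.
Sections \ref{fe} and \ref{con} contain preparatory results of this known
type, proved in the form we need. The energy estimate in section \ref{fe}
follows the use of parallel frames in \cite{FS}, and the backward construction
in section \ref{con} follows \cite{Hin}. Our conformal factor is the inverse of
the local scale factor of the long wavelength approximation \cite{SB}. A
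Riemannian relation between curvature decay and boundary regularity is given
in \cite{BG}. The contributions of this article are Theorems \ref{main} and
\ref{cross}, which to our knowledge are new.

As in \cite{F15}, the space-time beyond the boundary is a contracting solution
of the same equations. Transitions to a big bang are not considered.

\section{The field equations near time-like infinity.}\label{fe}

Let $S$ be a compact, connected, orientable $3$-manifold. Cauchy data on $S$
are smooth and carry the $C^\infty$ topology. After constant rescalings we may
assume $\lambda=3$, $\kappa=1$, and we do so in all calculations. Put
\[
\alpha=\tfrac32-\sqrt{\tfrac94-m^2},\qquad\beta=3-\alpha,\qquad
\delta={\rm Re}\,\alpha .
\]
The values $\alpha=\frac12,\frac34,1,\frac32$ correspond to
$m^2/\lambda=\frac5{12},\frac9{16},\frac23,\frac34$.

On $]0,\rho_0]\times S$ let $\cD=\rho\,\partial_\rho$. A field is in $\cO^a$
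if its components, and all their derivatives with respect to $\cD$ and the
coordinates of $S$, are $O(\rho^a)$. We write
$\cO^{a+}=\bigcup_{b>a}\cO^b$, $\cO^{a-}=\bigcap_{b<a}\cO^b$ and
$\cO^\infty=\bigcap_b\cO^b$. For $a>0$, a field in $\cO^a$ extends by zero to
$\rho\le0$ as a field of H\"older class $C^a$, or $C^{a-1,1}$ if $a$ is an
integer. A field is {\it polyhomogeneous} if, modulo any $\cO^a$, it is a
finite sum of terms $f(x)\,\rho^\nu\log^j\rho$ with smooth $f$.

We call a solution {\it asymptotically de Sitter} if the future of some Cauchy
hypersurface can be written as $]0,\rho_0]\times S$ with
\begin{equation}\label{gauss}
\hat g=\rho^{-2}(-d\rho^2+h_\rho),\qquad h_\rho-h\in\cO^{0+},\qquad
\phi\in\cO^{0+},
\end{equation}
where $h$ is a Riemannian metric on $S$. The set of Cauchy data of such
solutions is denoted by ${\cal A}_S$. No smallness is assumed. The covariant
derivative of $h$ is $D$, the trace-free Ricci tensor of $h$ is $r$, and
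${}^\circ$ denotes trace-free parts.

Set $t=-\log\rho$, $h_\rho=e^{2u}\bar h$ with $\det\bar h=\det h$, and
$\sigma=-\frac12\bar h^{-1}\cD\bar h$. The slices have second fundamental form
$k=(1-\cD u)\,I+\sigma$. Let $\cG_{\mu\nu}$ be the difference of the two sides
of Einstein's equation. The equations
$\cG_{tt}+\frac13\hat g^{ab}\cG_{ab}=0$, $\cG_{ab}^\circ=0$ and the wave
equation read
\begin{align}
\cD^2u&=-\tfrac12(\cD\phi)^2-\tfrac12\tr\sigma^2
+\tfrac16\rho^2\left(R[h_\rho]-|d\phi|^2_{h_\rho}\right),\label{Eu}\\
(\cD-3)\,\sigma&=-3\,\cD u\,\sigma+\rho^2e^{-2u}\,\bar h^{-1}
\left[Ric[\bar h]-\bar D\bar Du+du\otimes du-d\phi\otimes d\phi\right]^\circ,
\label{Es}\\
(\cD-\alpha)(\cD-\beta)\,\phi&=-3\,\cD u\,\cD\phi-V'(\phi)
+\rho^2\Delta_{h_\rho}\phi,\label{Ep}
\end{align}
where $\bar D$ belongs to $\bar h$. With the connection $\nabla$ of the slices,
\begin{equation}\label{mom}
\cG_{tb}=\nabla_a\sigma^a{}_b+2\,\partial_b\cD u+\cD\phi\,\partial_b\phi .
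\end{equation}
The real solutions of $(\cD-\alpha)(\cD-\beta)\phi_0=0$ are
\begin{equation}\label{phi0}
\phi_0=\psi\rho^\alpha+\chi\rho^\beta,\qquad
\rho^{3/2}(\psi\log\rho+\chi),\qquad
\psi\rho^\alpha+\bar\psi\rho^{\bar\alpha},
\end{equation}
for $m^2<\frac94$, $m^2=\frac94$, $m^2>\frac94$ respectively. Here $\psi,\chi$
are real functions on $S$, except that $\psi$ is complex in the last case.

\begin{proposition}\label{forward}
The set ${\cal A}_S$ is open in the set of all Cauchy data for (\ref{eq}). For
every solution of the form (\ref{gauss}) the fields $u$, $\bar h$, $\phi$ are
polyhomogeneous. Their expansions are determined by the {\rm asymptotic data}
$(h,\phi_0,w)$, where $\phi_0$ is the part (\ref{phi0}) of the expansion of
$\phi$ and the trace-free tensor $w$ is the coefficient of $\rho^3$ in
$\bar h$. Locally in ${\cal A}_S$ the gauge can be chosen so that these data
depend continuously on the Cauchy data.
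\end{proposition}

\noindent{\bf Proof:}
Consider any solution in Gauss coordinates based on a compact slice. Let $e_I$
be an orthonormal frame of the slices which is parallel along $\partial_t$,
and put $\phi_I=e_I\phi$ and
$N_{IA}=\frac12\epsilon_{AJB}\,\hat g(\nabla_Ie_J,e_B)$. The Einstein tensor
of the slices is $G_{IA}=\epsilon_{IJB}\,e_JN_{BA}$ plus terms quadratic in
$N$. The variation formula for the connection and the momentum constraint give
\[
\partial_tN_{IA}+k_{IJ}N_{JA}=\epsilon_{AJB}\nabla_Jk_{BI}
=\epsilon_{IJB}\nabla_Jk_{BA}+\epsilon_{AIJ}\,\dot\phi\,\phi_J .
\]
The evolution equation for $k$ and the Hamiltonian constraint give
\[
\partial_tk_{IA}+(\tr k)\,k_{IA}+G_{IA}=\phi_I\phi_A
+\tfrac12\left((\tr k)^2-|k|^2-\dot\phi^2-\phi_J\phi_J\right)\delta_{IA}.
\]
Fix $0<\varepsilon<\min\{1,\delta\}$, so that
$m_\varepsilon^2=m^2-\varepsilon(3-\varepsilon)>0$. Put $K=k-I$, $T=\tr K$,
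$\Phi=m_\varepsilon\phi$ and $P=\dot\phi+\varepsilon\phi$. Using Raychaudhuri's
equation for $T$, we obtain
\begin{equation}\label{sym}
\begin{aligned}
(\partial_t+3)K_{IA}-T\delta_{IA}&=-\epsilon_{IJB}\,e_JN_{BA}+\dots,
&(\partial_t+2)\,T&=\dots,\\
(\partial_t+1)N_{IA}&=\epsilon_{IJB}\,e_JK_{BA}+\dots,
&(\partial_t+1)\,e_I&=-K_{IJ}e_J,\\
(\partial_t+3-\varepsilon)P+m_\varepsilon\Phi&=e_I\phi_I+\dots,
&(\partial_t+\varepsilon)\,\Phi&=m_\varepsilon P,\\
(\partial_t+1+\varepsilon)\,\phi_I&=e_IP+\dots
\end{aligned}
\end{equation}
The dots are smooth functions of $(K,T,N,\Phi,P,\phi_I)$ which vanish to second
order at zero.

Let $Y$ collect these unknowns and the components of $e_I$ in a fixed global
frame $X_A$ of $S$. The principal part of (\ref{sym}) is symmetric and its
coefficients are linear in $Y$. The linear terms have the form
$\partial_tY+AY$ with a constant matrix satisfying
$\langle AY,Y\rangle\ge\varepsilon|Y|^2$, because
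$3|K|^2-T\,\tr K+2T^2\ge|K|^2+T^2$. Commuting with the $X_A$ and using Moser's
inequalities, we get for the $H^i$ norms, as long as $\|Y\|_{C^1}\le1$,
\[
\frac d{dt}\|Y\|_i\le\left(-\varepsilon+C_i\|Y\|_{C^1}\right)\|Y\|_i .
\]
Suppose that $\|Y\|_3$ is sufficiently small initially. The case $i=3$ shows
that $\|Y\|_{C^1}$ decays exponentially, and then
$\|Y\|_i\le C_i'\,e^{-\varepsilon t}$ for all $i$. At any finite time the
Cauchy data therefore have a smooth non-degenerate limit, and the local
existence theorem for (\ref{eq}) continues the solution. So it exists for all
later $t$. Since $\partial_t(e^te_I)=-K_{IJ}\,e^te_J$, the frame $e^te_I$
converges exponentially in $C^\infty$ to a frame on $S$. The time derivatives
are bounded by (\ref{sym}), and (\ref{gauss}) follows. Conversely,
(\ref{gauss}) implies that $\|Y\|_3$ is as small as we like on late slices.
Cauchy stability up to such a slice shows that ${\cal A}_S$ is open.

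Write $\bar h=h\exp b$ with $b$ trace-free and $h$-symmetric, and put
$v=(u,b,\phi)$. Conjugating (\ref{Es}) by $\exp(b/2)$ turns it into an equation
for such $b$. Equations (\ref{Eu})--(\ref{Ep}) then have the form
\begin{equation}\label{rec}
{\rm diag}\left(\cD^2,\ \cD(\cD-3),\ (\cD-\alpha)(\cD-\beta)\right)v
={\cal N}(v),
\end{equation}
where each term of ${\cal N}$ is at least quadratic in $v$ and its derivatives
or carries a factor $\rho^2$. On $\cO^\varepsilon$, with $\varepsilon$ small, a
change of $v$ by $\cO^a$ thus changes ${\cal N}(v)$ by $\cO^{a+\varepsilon}$.
If $f\in\cO^{0+}$ and $(\cD-\nu)f\in\cO^a$ with $0<a\ne{\rm Re}\,\nu$,
integration gives $f-f_0(x)\rho^\nu\in\cO^a$ for some smooth $f_0$. Induction
on $a$ now yields the expansion. Its exponents are sums of the numbers
$1,\alpha,\beta$, and the only coefficients not fixed by the recursion are
those of $\phi_0$ and $w$.

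For a convergent sequence of Cauchy data all these bounds are uniform, and the
solutions converge on compact $t$-intervals. By the Arzel\`a-Ascoli theorem and
the uniqueness of expansions, the coefficients converge. $\Box$

\begin{lemma}\label{gauge}
For each smooth $\theta>0$ on $S$ there is a gauge $(\rho',x')$ of the form
(\ref{gauss}) with $\rho'=\theta\rho\,(1+\cO^2)$, $x'=x+\cO^2$ and
$h'=\theta^2h$. Up to diffeomorphisms of $S$ there are no others.
\end{lemma}

\noindent{\bf Proof:}
A time-like geodesic with proper time $t'$ and momentum $\pi_a$ satisfies
\[
\frac{dx^a}{dt}=\frac{\rho^2}E\,h_\rho^{ab}\pi_b,\qquad
\frac{d\pi_a}{dt}=-\frac{\rho^2}{2E}\,\partial_ah_\rho^{bc}\,\pi_b\pi_c,\qquad
\frac{dt'}{dt}=\frac1E,
\]
where $E^2=1+\rho^2|\pi|^2$. The momentum stays bounded, and $(x,\pi,t-t')$
converges with error $\cO^2$. Integrating from $t=\infty$, we see that the
geodesic depends smoothly on this limit, which can be prescribed. For a family
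of geodesics labelled by $x'$, with limits $(x,\pi,f)$, the product
$\hat g(\partial_{t'},\partial_{x'^a})$ is independent of $t'$. Its limit is
$\pi_b\,\partial_ax^b-\partial_af$. The choice $x=x'$, $f=\log\theta$, $\pi=df$
thus gives the required gauge, with $\rho'=e^{-t'}$. For any second gauge, the
limit map $x'\mapsto x$ pulls $h$ back to $e^{-2f}h'$, and its inverse is found
by exchanging the two gauges. Orthogonality then forces $\pi=df$. $\Box$

\section{The conformal structure for arbitrary mass.}

A {\it conformal extension of class $C^\ell$}, $\ell\ge2$, is a conformal $C^3$
embedding of the region (\ref{gauss}) into a $4$-manifold with a $C^\ell$
Lorentz metric, in which the null geodesics acquire future end points. The
manifold may have a boundary. Nothing is assumed about the behaviour of the
embedding or of the conformal factor near the end points. Define
\begin{equation}\label{Z}
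Z_{ab}=\left[\alpha^2\psi^2\,r_{ab}-\alpha\,\psi\,D_aD_b\psi
+(\alpha+1)\,D_a\psi\,D_b\psi\right]^\circ .
\end{equation}

\begin{theorem}\label{main}
Consider an asymptotically de Sitter solution of (\ref{eq}) with any $m>0$.

(i) It has a conformal completion $[0,\tau_0]\times S$, $g=\Omega^2\hat g$, with
space-like boundary $\cJ=\{\tau=0\}$. The function $\Omega$ is $C^1$, with
$\Omega=0$ and $d\Omega\ne0$ on $\cJ$. The Weyl tensor vanishes on $\cJ$, and
$g$ has the regularity given in the middle column of the table.

(ii) If $Z\not\equiv0$, the solution has no conformal extension of the class
given in the last column.
\[
\begin{array}{l|l|l}
\mbox{mass}&\mbox{class of }g&\mbox{excluded class}\\ \hline
m^2<\frac34\lambda,\ \ m^2\ne\frac5{12}\lambda,\ \frac23\lambda
 &C^{2+2\alpha}&C^\ell,\ \ell>2+2\alpha\\[2pt]
m^2=\frac5{12}\lambda&C^\ell\mbox{ for all }\ell<3&C^{2,1}\\[2pt]
m^2=\frac23\lambda,\ \mu\ne0;\ \mbox{ or }\ m^2=\frac34\lambda
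 &C^\ell\mbox{ for all }\ell<5&C^{4,1}\\[2pt]
m^2>\frac34\lambda&C^{4,1}&C^5\\[2pt]
m^2=\frac23\lambda,\ \mu=0&C^\infty&\mbox{none}
\end{array}
\]

(iii) If $Z\equiv0$, then $h$ is locally conformally flat where $\psi\ne0$. For
$m^2\le\frac34\lambda$ one has $Z\equiv0$ if and only if either $\psi\equiv0$,
or $\psi$ has no zeros and $|\psi|^{2/\alpha}h$ has constant curvature.
\end{theorem}

\noindent{\bf Remarks:}

The condition $Z\not\equiv0$ is open in ${\cal A}_S$, and section \ref{con}
shows that it is satisfied by some solutions on every $S$. Hence all solutions
in ${\cal A}_S$ have a smooth conformal boundary if and only if $(*)$ holds.

The proof also shows that $\Omega^{-1}$ times the Weyl tensor is continuous up
to $\cJ$ if $m^2>\frac5{12}\lambda$. It is unbounded if
$m^2\le\frac5{12}\lambda$ and $Z\not\equiv0$.

\vspace{.2cm}
\noindent{\bf Proof of Theorem \ref{main}:}
Let $s=\rho^p\log^j\rho$ be non-smooth. We write $f\simeq f_0\,s$ if the
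expansion of $f-f_0s$ contains only integer powers of $\rho$ and terms which
are $o(|s|)$. If $p$ is not real, the complex conjugate of $f_0s$ is subtracted
as well. The operator $\cD$ multiplies $f_0$ by $p$.

\vspace{.1cm}
{\it The first non-smooth terms.}
Equation (\ref{Ep}) gives $\phi=\psi\rho^\alpha+\cO^{\alpha+}$ for
$m^2<\frac94$, and $\phi=\phi_0+\cO^{3-}$ for $m^2\ge\frac94$. For $\alpha=1$
it gives more precisely
\[
\phi=\psi\rho+(\chi-3\mu\psi^2\log\rho)\,\rho^2+\cO^{3-}.
\]
Put $\delta_*=\min\{2,2\delta\}$. By (\ref{Eu}) and (\ref{Es}),
$u\in\cO^{\delta_*-}$, and modulo $\cO^{(2+\delta_*)-}$ we have
\begin{equation}\label{low}
\cD^2u=-\tfrac12(\cD\phi)^2+\tfrac16\rho^2R[h],\qquad
(\cD-3)\,\sigma=\rho^2r .
\end{equation}
Here indices are moved with $h$. Thus $\sigma=-\rho^2r+\cO^{2+}$ and
$\bar h=h+\rho^2r+\cO^{2+}$. If $\delta>\frac12$, the second equation has no
source of order $\rho^3$, and
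\begin{equation}\label{sigma3}
\sigma=-\rho^2r-\tfrac32\rho^3w+\cO^{3+},\qquad
\bar h=h+\rho^2r+\rho^3w+\cO^{3+}.
\end{equation}
Under $(*)$ the exponents are integers and neither the root $2$ for $\phi$ nor
the root $3$ for $b$ is excited. All expansions are then power series, and $u$,
$\bar h$, $\phi$ are smooth up to $\rho=0$.

In the other cases, leaving $\alpha=\frac12$ aside for the moment,
(\ref{low}) gives
\[
u\simeq u_0\,s,\qquad d\phi\otimes d\phi\simeq Q\,s,
\]
with
\begin{equation}\label{cases}
\begin{array}{l|l|l|l}
&s&u_0&Q\\ \hline
\alpha\ne\frac12,1,\frac32&\rho^{2\alpha}&-\frac18\psi^2&d\psi\otimes d\psi\\[2pt]
\alpha=\frac32&\rho^3\log^2\rho&-\frac18\psi^2&d\psi\otimes d\psi\\[2pt]
\alpha=1&\rho^3\log\rho&\frac23\mu\psi^3&-12\mu\psi\,d\psi\otimes d\psi
\end{array}
\end{equation}
For non-real $\alpha$, the mixed terms such as $|\psi|^2\rho^3$ are smooth.

On the right of (\ref{Es}), the non-smooth terms of $\sigma$ and $\bar h$ occur
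only with a factor in $\cO^{0+}$. The leading non-smooth source therefore comes
from $\cD u\,\sigma$, $e^{-2u}$, $\bar D\bar Du$ and $d\phi\otimes d\phi$:
\[
(\cD-3)\,\sigma\simeq F\rho^2s,\qquad F=\left[(3p-2)\,u_0\,r-DDu_0-Q\right]^\circ.
\]
A term $\rho^3\log\rho$ can arise in $\sigma$ only for $\alpha\le\frac12$, and
for $\alpha<\frac12$ it is of higher order than $\rho^2s$. With
$\cD\bar h=-2\bar h\sigma$ we conclude that
\begin{equation}\label{hbar}
\bar h\simeq-\frac{2F}{(p-1)(p+2)}\;\rho^2s .
\end{equation}
For $\alpha=\frac12$ the same calculation applies with $p=1$,
$u=u_0\rho+\cO^{1+}$ and $u_0,Q$ as in the first row. It gives the resonant
source $F\rho^3$ with $F=-\frac12Z$. Hence
$\bar h\simeq\frac13Z\,\rho^3\log\rho$.

\vspace{.1cm}
{\it The completion.}
Take $\Omega=\rho\,e^{-u}$, so that $g=-e^{-2u}d\rho^2+\bar h$. The loss of
regularity at order $s$ now sits only in the lapse, and we remove it by
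changing coordinates. Put
\[
\tau=\int_0^\rho e^{-u}\,d\rho,\qquad B=\partial_a\tau\,dx^a\in\cO^{1+},\qquad
\tilde h=\bar h-B\otimes B .
\]
Then $g=-d\tau^2+2B\,d\tau+\tilde h$. Define $x=x(\tau,y)$ by
$\partial_\tau x=-\tilde h^{-1}B$ and $x(0,y)=y$. In the coordinates $(\tau,y)$,
\begin{equation}\label{g}
g=-(1+|B|^2_{\tilde h})\,d\tau^2+\gamma_\tau,\qquad
\gamma_\tau=x(\tau,\cdot)^*\tilde h .
\end{equation}
The functions $\rho(\tau,x)$ and $x(\tau,y)$ are fixed points of iterations
which gain a fixed positive power of $\tau$ at each step. By Taylor's formula
they are polyhomogeneous, and so is $g$. Under $(*)$ everything is smooth.
In the cases (\ref{cases}), with $s=s(\tau)$,
\[
\rho\simeq\frac{u_0}{p+1}\,\tau s,\qquad
B\simeq-\frac{du_0}{p+1}\,\tau s,\qquad
x-y\simeq\frac{Du_0}{(p+1)(p+2)}\,\tau^2s .
\]
The non-smooth terms of $B\otimes B$ are of higher order than $\tau^2s$. There
are three contributions to $\gamma_\tau$ at that order: the term (\ref{hbar}),
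the substitution of $\rho$ into $\rho^2r$, and the Lie derivative of $h$ along
$x-y$. So $\gamma_\tau\simeq q\,M$, where $M=\tau^2s$ and
\[
q=-\frac{2F}{(p-1)(p+2)}+\frac{2u_0\,r}{p+1}+\frac{2\,DDu_0}{(p+1)(p+2)} .
\]
Its trace-free part is
\[
q^\circ=\frac{\left[-4p^2u_0\,r+4p\,DDu_0+2(p+1)\,Q\right]^\circ}{(p^2-1)(p+2)} .
\]
For $\alpha=\frac12$ the three changes just listed, other than the term
$\frac13Z\rho^3\log\rho$ itself, are smooth modulo $\cO^{3+}$. Inserting
(\ref{cases}), we obtain
\begin{equation}\label{q}
\begin{array}{l|l|l}
&M&q^\circ\\ \hline
\alpha\ne\frac12,1,\frac32&\tau^{2+2\alpha}&Z/((4\alpha^2-1)(\alpha+1))\\[2pt]
\alpha=\frac12&\tau^3\log\tau&\frac13Z\\[2pt]
\alpha=1&\tau^5\log\tau&-\frac35\,\mu\,\psi Z\\[2pt]
\alpha=\frac32&\tau^5\log^2\tau&\frac1{20}Z
\end{array}
\end{equation}
This proves the middle column of the theorem. Also
$\Omega=\tau(1+\cO^{0+})$ is $C^1$. Finally,
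\begin{equation}\label{jet}
g=-d\tau^2+h+\tau^2r+\cO^{2+},\qquad
g=-d\tau^2+h+\tau^2r+\tau^3w+\cO^{3+}\ \mbox{ if }\delta>\tfrac12 .
\end{equation}
The magnetic part of the Weyl tensor is therefore $O(\tau)$. Its electric part
is $\frac12[Ric[\gamma_\tau]-\frac12\partial_\tau^2\gamma_\tau]^\circ+O(\tau^2)$.
Both vanish on $\cJ$, and
\begin{equation}\label{weyl}
C_{a\tau b\tau}=-\tfrac32\,\tau\,w_{ab}+\cO^{1+}\qquad\mbox{if }\delta>\tfrac12 .
\end{equation}
This proves (i).

\vspace{.1cm}
{\it Optimality.}
Along a null geodesic with affine tangent $l$, let $f_1,f_2$ be independent
solutions of
\[
f''+\tfrac12\,Ric(l,l)\,f=0 ,
\]
and let $z=f_1/f_2$ be the associated projective parameter. Let $E_1,E_2$ be a
parallel orthonormal basis of $l^\perp/l$, and put
\[
\Psi_{AB}(z)=C(E_A,\partial_z,E_B,\partial_z).
\]
Under $g\to\Theta^2g$ we have $l\to\Theta^{-2}l$ and
$Ric(l,l)\to\Theta^{-4}\left(Ric(l,l)+2\Theta(\Theta^{-1})''\right)$. It follows
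that $f_i\to\Theta f_i$. Moreover $E_A\to\Theta^{-1}E_A$, and
$C_{\mu\nu\pi\varrho}\to\Theta^2C_{\mu\nu\pi\varrho}$. Thus $z$ and
$\Psi_{AB}(z)$ are conformal invariants.

In a $C^\ell$ extension, a null geodesic with an end point reaches it at finite
affine parameter and with a non-zero limiting tangent, as one sees in a convex
neighbourhood. The curvature is $C^{\ell-2}$, and $E_A$ and $f_i$ are $C^\ell$
along the geodesic. If $f_2\ne0$ at the end point, $z$ is a regular $C^\ell$
parameter there and $\Psi_{AB}(z)$ is $C^{\ell-2}$ up to the end point. The same
holds for the classes $C^{2,1}$ and $C^{4,1}$. The condition on $f_2$ excludes
one line in a two-dimensional solution space. We can therefore satisfy it at
once in the given extension and in the completion (\ref{g}). We choose $f_1$ so
that $z=0$ at the end point and $z>0$ before it.

We now compute $\Psi$ in (\ref{g}), along the geodesic which ends at $y_0$ with
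tangent $-\partial_\tau+\eta$, $|\eta|_h=1$. The first non-smooth terms of the
Christoffel symbols and of the curvature have the order of $M'$ and $M''$
respectively. Integrating the transport equations, we find that the geodesic,
$l$, $E_A$, $f_i$ and $z$ are polyhomogeneous in $\tau$, with non-smooth terms
no larger than the order of $M$. At order $M''$ only the second
$\tau$-derivatives of $g$ contribute. At the end point we may take $E_A$ tangent
to $\cJ$ and orthogonal to $\eta$. Then
\[
R(E_A,l,E_B,l)\simeq-\tfrac12\,q(E_A,E_B)\,M''(\tau).
\]
The corresponding Weyl component is the trace-free part of this $2\times2$
matrix. Hence $\Psi_{AB}(z)$ has a leading non-smooth term of the order of
$M''(z)$. Its coefficient is a non-zero multiple of the trace-free part of $q$
restricted to $\eta^\perp$.

Suppose $Z\not\equiv0$. Since $Z$ vanishes in the interior of $\{\psi=0\}$, also
$\psi Z\not\equiv0$. By (\ref{q}), $q^\circ\ne0$ at some $y_0$ unless $(*)$
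holds. A symmetric form which is proportional to $h$ on every plane is
proportional to $h$. So the coefficient is non-zero for some $\eta$. The
non-smooth term of $\Psi$ is then one of
\[
z^{2\alpha},\qquad z\log z,\qquad z^3\log z\ \mbox{ or }\ z^3\log^2z,\qquad
{\rm Re}\,(c_0z^{2\alpha})\ \mbox{ with }\ 2\delta=3,\ c_0\ne0,
\]
in the order of the rows of the theorem. These prevent $\Psi$ from being in
$C^{\ell-2}$ with $\ell>2+2\alpha$, in $C^{0,1}$, in $C^{2,1}$ and in $C^3$
respectively. This proves (ii).

\vspace{.1cm}
{\it Rigidity.}
Where $\psi\ne0$, put $f=|\psi|^{-1/\alpha}$ if $\alpha$ is real. Otherwise let
$f$ be a local branch of $\psi^{-1/\alpha}$. Then
\[
Z=\alpha^2\psi^2f^{-1}\left[DDf+f\,r\right]^\circ .
\]
For real $f$ this is $\alpha^2\psi^2$ times the trace-free Ricci tensor of
$f^{-2}h$. If $Z=0$, the real and imaginary parts of $f$ solve
$[DDf+fr]^\circ=0$, and near each point one of them is non-zero. So $h$ is
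locally conformal to an Einstein metric, which in three dimensions has constant
curvature.

For real $\alpha$ we use the standard prolongation of this equation
\cite{BEG}. Write $D_aD_bf=\varsigma h_{ab}-fr_{ab}$. Its divergence gives
\[
2D_a\varsigma=-R_a{}^bD_bf-D^b(fr_{ab}).
\]
Along any curve, $(f,Df,\varsigma)$ thus obeys a linear ODE whose coefficients
are smooth on all of $S$. If $\psi\not\equiv0$ had a zero, $f$ would remain
bounded along a geodesic segment running in $\{\psi\ne0\}$ to a first zero. But
$f\to\infty$ there. This proves (iii). $\Box$

\section{The constraints at infinity.}\label{con}

The continuation across $\cJ$ requires the construction of solutions from their
asymptotic data, and the explicit form of the constraint when $\delta>\frac12$.

Suppose $\frac12<\alpha<\frac32$. Then $2+\alpha>\beta$, and up to order
$\rho^\beta$ the field $\phi$ is unaffected by $\sigma$ and by the terms with
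a factor $\rho^2$ in (\ref{Eu}), (\ref{Ep}). The remaining equations are ODE's
with constant coefficients, and the recursion gives
\begin{equation}\label{phiexp}
\phi=\Pi(\psi\rho^\alpha)+\rho^\beta\,(\chi+c\,\psi^n\log\rho)+\cO^{\beta+}.
\end{equation}
Here $\Pi(\zeta)=\zeta+c_2\zeta^2+\dots$ is a polynomial of degree less than
$\beta/\alpha$ with constant coefficients. The constant $c$ is zero unless
$\beta=n\alpha$ for an integer $n$, which must then be $2$, $3$ or $4$.

For $n=3$, that is $\alpha=\frac34$, we have
$\cD u=-\frac\alpha4\psi^2\rho^{2\alpha}+\dots$. The orders $2\alpha$ and
$3\alpha$ of (\ref{Ep}) give $c_2=3\mu/\alpha^2$ and
$2\alpha c=\frac34\alpha^2-6\mu c_2-4U(0)$. Thus
\begin{equation}\label{c}
c=\tfrac83\left(\tfrac{27}{256}-8\mu^2-U(0)\right)\qquad\mbox{if }\alpha=\tfrac34 .
\end{equation}

\begin{proposition}\label{back}
For every $m>0$ there is a $1$-form $J$, formed locally from $h$ and $\phi_0$,
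with the following property. Smooth data $(h,\phi_0,w)$, with $w$ symmetric and
trace-free, belong to an asymptotically de Sitter solution if and only if
\begin{equation}\label{div}
D^aw_{ab}=J_b .
\end{equation}
The solution is unique near infinity. If $\frac12<\alpha<\frac32$, then
\begin{equation}\label{J1}
J=\tfrac29(\beta-\alpha)\left((\beta\chi+c\,\psi^n)\,d\psi-\alpha\,\psi\,d\chi\right).
\end{equation}
If $m^2\ge\frac94$ and $(\xi_1,\xi_2)=(\phi_0,\cD\phi_0)|_{\rho=1}$, then
\begin{equation}\label{J2}
J=\tfrac29\left((3\xi_2-m^2\xi_1)\,d\xi_1-\xi_2\,d\xi_2\right).
\end{equation}
\end{proposition}

\noindent{\bf Proof:}
For arbitrary data, the recursion (\ref{rec}) has a unique formal solution.
Borel summation gives fields $\check g,\check\phi$ of the form (\ref{gauss})
which satisfy (\ref{Eu})--(\ref{Ep}) modulo $\cO^\infty$. For these fields
$\cG_{ab}=-\cG_{tt}\,\check g_{ab}$ modulo $\cO^\infty$. With ${\cal H}=\cG_{tt}$
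and ${\cal M}_b=\cG_{tb}$, both in $\cO^{0+}$, the Bianchi identity becomes
\[
\cD{\cal H}=-\rho^2h_\rho^{ab}\nabla_a{\cal M}_b,\qquad
(\cD-3){\cal M}=-3\,\cD u\,{\cal M}+d{\cal H}\qquad\mbox{mod }\cO^\infty .
\]
If ${\cal M}\in\cO^a$, then ${\cal H}\in\cO^{a+2}$ and
$(\cD-3){\cal M}\in\cO^{a+\varepsilon}$. By induction
${\cal M}=\rho^3{\cal M}_3+\cO^{3+}$, and ${\cal M},{\cal H}\in\cO^\infty$ if and
only if ${\cal M}_3=0$. The datum $w$ enters $u$ and $\phi$ only beyond order
$\rho^3$. So (\ref{mom}) gives $({\cal M}_3)_b=-\frac32(D^aw_{ab}-J_b)$ with $J$
independent of $w$. This defines $J$ and shows that (\ref{div}) is necessary.

Let $\delta>\frac12$. By (\ref{sigma3}) the first term of (\ref{mom}) is
$-\frac16\rho^2dR[h]-\frac32\rho^3\,{\rm div}\,w+\cO^{3+}$. By (\ref{low}) the
other two satisfy
\[
\cD\,(2\,d\cD u+\cD\phi\,d\phi)=\omega+\tfrac13\rho^2dR[h]+\cO^{3+},\qquad
\omega=\cD^2\phi\,d\phi-\cD\phi\,d\cD\phi .
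\]
It remains to show that $\omega=\frac92\rho^3J+\cO^{3+}$ with $J$ as stated. For
$m^2\ge\frac94$ we may replace $\phi$ by $\phi_0$. Then $\omega_b$ is the
Wronskian of the solutions $\cD\phi_0$ and $\partial_b\phi_0$ of the linear ODE.
It is proportional to $\rho^3$, and its value at $\rho=1$ gives (\ref{J2}). For
(\ref{phiexp}), the form $\omega$ vanishes on $\Pi(\psi\rho^\alpha)$. Only the
cross terms between $\psi\rho^\alpha$ and the terms of order $\rho^\beta$
remain. With $L=c\psi^n$ they equal
\[
\rho^3\Big\{(\beta-\alpha)\big[\beta\chi\,d\psi-\alpha\psi\,d\chi
+(\beta L\,d\psi-\alpha\psi\,dL)\log\rho\big]
+(2\beta-\alpha)L\,d\psi-\alpha\psi\,dL\Big\}.
\]
Since $\alpha\psi\,dL=\beta L\,d\psi$, this gives (\ref{J1}).

Assume now (\ref{div}). We correct $\check g,\check\phi$ by the method of
\cite{Hin}. Put
$\Upsilon^\nu=\hat g^{\pi\varrho}(\Gamma[\hat g]-\Gamma[\check g])^\nu_{\pi\varrho}$
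and replace $\hat R_{\mu\nu}$ by $\hat R_{\mu\nu}-\hat\nabla_{(\mu}\Upsilon_{\nu)}$
in the field equations. Let $\zeta$ be the components of
$(\hat g-\check g,\phi-\check\phi)$ in the frame $E_0=\partial_t$,
$E_A=\rho X_A$. They have to satisfy
\[
\hat g^{\mu\nu}E_\mu E_\nu\zeta={\cal F}(t,x,\zeta,E\zeta)+f,\qquad
{\cal F}(t,x,0,0)=0,\qquad f\in\cO^\infty .
\]
For small $\zeta$ and $E\zeta$, the coefficients and all their derivatives are
bounded uniformly in $t$. The standard energies
${\cal E}_i\sim\|\zeta\|_i+\|E\zeta\|_i$ therefore obey
\[
|d{\cal E}_i/dt|\le C_i\,({\cal E}_i+\|f\|_i)
\]
as long as ${\cal E}_3$ is small. Solve backwards with zero data at $t=t_2$. Then
\[
{\cal E}_i(t)\le C_i\int_t^\infty e^{C_i(t'-t)}\|f(t')\|_i\,dt' ,
\]
and the right hand side decays faster than any exponential. For large $t_1$ the
solution thus exists on $[t_1,t_2]$, with bounds independent of $t_2$. A
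subsequence converges as $t_2\to\infty$ to a solution $\zeta\in\cO^\infty$.

By the Bianchi identity, $\Upsilon\in\cO^\infty$ solves
$\hat\nabla^\nu\hat\nabla_\nu\Upsilon_\mu+\hat R_\mu{}^\nu\Upsilon_\nu=0$. The
same energy estimate, started at $t_2\to\infty$, gives $\Upsilon=0$. Hence
(\ref{eq}) holds. The construction of Lemma \ref{gauge} with $\theta=1$ restores
the exact form (\ref{gauss}). It changes the coordinates only by $\cO^\infty$,
because the geodesic equations are perturbed only by $\cO^\infty$.

Two solutions with equal data have equal expansions. If the frames $e^te_I$ are
given the same limit, their unknowns in (\ref{sym}) satisfy
$Y-Y'\in\cO^\infty$. The $L^2$ estimate for this symmetric system gives
\[
\|Y-Y'\|_0(t)\le e^{C(t_2-t)}\|Y-Y'\|_0(t_2)\longrightarrow0
\qquad(t_2\to\infty).
\]
So the solutions coincide. $\Box$

\vspace{.2cm}
\noindent{\bf Remarks:}

Equation (\ref{div}) is solvable exactly when $J$ is $L^2$-orthogonal to the
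conformal Killing fields of $h$ (see \cite{F15}). Every $S$ carries metrics
without such fields \cite{BCS}. For these, $\phi_0$ can be prescribed freely. If
$\psi$ is real valued and has a regular zero, then $Z\ne0$ there by (\ref{Z}).

For $\alpha=1$, $\mu=0$, equations (\ref{weyl}) and (\ref{J1}) reproduce the
constraint of \cite{F15}.

\section{The crossover.}

A {\it $C^\ell$ crossover} of an asymptotically de Sitter solution is a $C^\ell$
Lorentz metric on $]-1,1[\,\times S$ with the following properties. Its past half
is conformal to a neighbourhood of $\cJ$ in the completion of the given solution.
Its future half is conformal to a neighbourhood of $\cJ$ in the completion of a
second asymptotically de Sitter solution of the same equations, with time
reversed. The two conformal maps are diffeomorphisms of class $C^1$ up to
$\{0\}\times S$ and of class $C^3$ away from it.

\begin{theorem}\label{cross}
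(i) For every $m>0$, every asymptotically de Sitter solution has a $C^2$
crossover.

(ii) Assume $(**)$. For every asymptotically de Sitter solution there is exactly
one second solution, near infinity, whose data are given by the junction
condition
\begin{equation}\label{rule}
(h,\psi,\chi,w)\longrightarrow(h,-\psi,\chi,-w).
\end{equation}
It does not depend on the gauge (\ref{gauss}). The two solutions form a crossover
whose class is that of $g$ in Theorem \ref{main}, and in particular at least
$C^3$.

(iii) If $(**)$ fails, then on every $S$ there is a non-empty open set of Cauchy
data in ${\cal A}_S$ whose developments have no $C^3$ crossover.
\end{theorem}

\noindent{\bf Remarks:}

Under $(*)$, (ii) is Friedrich's smooth extension. The uniqueness in (ii) refers
to the junction condition, and differentiability alone does not imply it. For
example, if $c=0$ and $\alpha\ne1$, then $(-a\psi,\chi/a)$ with $a\ne0$ gives a
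crossover of the same class.

Part (iii) excludes every second solution, whether or not it is obtained by a
local rule. It applies to the Klein-Gordon field $V=0$ at $m^2=\frac9{16}\lambda$.

\vspace{.2cm}
\noindent{\bf Proof of Theorem \ref{cross}:}
By (\ref{jet}), gluing the completion to a copy of itself gives a $C^2$ metric.
This proves (i).

Let $\delta>\frac12$. By (\ref{weyl}), $-\frac32w$ is the derivative of the
electric part of the Weyl tensor along the inward unit normal of $\cJ$. Because
the Weyl tensor vanishes on $\cJ$, this derivative is the limit of the electric
part divided by the distance from $\cJ$. It therefore transforms tensorially
under conformal maps which are only $C^1$ up to the boundary. If such a map takes
$h$ to $\theta^2h$, it takes $w$ to $\theta^{-1}w$.

\vspace{.1cm}
{\it Existence.}
Under $(**)$ and by (\ref{c}), either $c=0$ or $n$ is even. So (\ref{J1}) is odd
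in $\psi$, and (\ref{rule}) preserves (\ref{div}). Proposition \ref{back} provides
the unique second solution. A change of gauge as in Lemma \ref{gauge} induces a
map of the completions which is $C^1$ up to $\cJ$. By the observation above and by
(\ref{phiexp}), it acts on the data as
\[
(h,\psi,\chi,w)\longrightarrow\left(\theta^2h,\ \theta^{-\alpha}\psi,\
\theta^{-\beta}(\chi-c\,\psi^n\log\theta),\ \theta^{-1}w\right).
\]
This commutes with (\ref{rule}). The second solution is thus gauge independent.

Glue the two metrics (\ref{g}), using $-\tau$ as coordinate on the first side and
$\tau$ on the second. By (\ref{jet}) their Taylor polynomials agree through order
three. For $\alpha<1$ the remainders are in $\cO^{2+2\alpha}$, and we are done. For
$\alpha\ge1$ we must also compare the coefficients of $\tau^4$. By (\ref{Es}) and
the construction of (\ref{g}), they are determined by $h$ and by the coefficients
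of $\rho^2$ in $u$ and in $d\phi\otimes d\phi$. These depend only on $h$ if
$\alpha>1$, and on $h$, $\psi^2$ and $d\psi\otimes d\psi$ if $\alpha=1$. So they
agree. The remainders are in $\cO^{2+2\alpha}$ and $\cO^{5-}$ respectively, which
gives the asserted class.

Under $(*)$, the substitution $\rho\to-\rho$ turns the power series of the first
solution into a formal solution with the data (\ref{rule}). It commutes with the
construction of (\ref{g}). All Taylor coefficients then agree, and the crossover is
smooth. This proves (ii).

\vspace{.1cm}
{\it Obstructions.}
If $m^2\le\frac5{12}\lambda$, part (iii) follows from Theorem \ref{main} and the
remarks in section \ref{con}. There remain the cases $m^2\ge\frac94$, and
$\alpha=\frac34$ with $c\ne0$. Define $\xi:S\to\mathbb R^2$ as in (\ref{J2}) in the
first case, and by $\xi=(\psi,\chi)$ in the second. In both cases $J=\xi^*j$, where
$j$ is a $1$-form on $\mathbb R^2$ which vanishes only at the origin, and $dj$ is a
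non-zero constant multiple of the area form.

Consider the solutions for which $\xi$ has a zero $x_0$ at which $d\xi$ has rank
two. They exist by Proposition \ref{back} and the remarks following it. By
Proposition \ref{forward}, a neighbourhood of each of them in ${\cal A}_S$ consists
of such solutions. Suppose that one of them has a $C^3$ crossover, and mark the data
of the second solution by a prime.

The induced map between the two boundaries is a conformal $C^1$ diffeomorphism of
smooth Riemannian $3$-manifolds. Such maps are smooth \cite{LS}. By
Lemma \ref{gauge} we may thus assume $h'=h$. The Weyl tensor of the crossover is
$C^1$, and the two inward normals are opposite. Hence $w'=-w$, and (\ref{div}) gives
\[
\xi'^*j=-\xi^*j .
\]
Taking the exterior derivative, we see that near $x_0$ the map $\xi'$ has rank two
and that $d\xi'$ and $d\xi$ have the same kernel. Also $j$ vanishes at $\xi'(x_0)$,
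so $\xi'(x_0)=0$. It follows that $\xi'=H\circ\xi$ near $x_0$, where $H$ is a smooth
local diffeomorphism of $\mathbb R^2$ with
\begin{equation}\label{anti}
H(0)=0,\qquad H^*j=-j .
\end{equation}
We show that no such $H$ exists.

Let $m^2\ge\frac94$. The coefficients of $j$ are linear, so (\ref{anti}) also holds
for $dH(0)$. This linear map then reverses the sign of the quadratic form obtained
by contracting $j$ with the position vector,
\[
j_\xi(\xi)=-\tfrac29\left((\xi_2-\tfrac32\xi_1)^2+(m^2-\tfrac94)\,\xi_1^2\right).
\]
That is impossible, because the form is non-zero and negative semi-definite.

Let $\alpha=\frac34$ and $c\ne0$. Then $j$ is a constant multiple of
$\iota_X(d\psi\wedge d\chi)$, where
\[
X=\alpha\psi\,\partial_\psi+(3\alpha\chi+c\,\psi^3)\,\partial_\chi .
\]
By (\ref{anti}), $H$ reverses both $j$ and the area form, so it preserves $X$. Its
linear part commutes with ${\rm diag}(\alpha,3\alpha)$ and has determinant $-1$. It
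is therefore ${\rm diag}(a,-1/a)$ with $a$ real. The second component of $H$
satisfies $XH_2=3\alpha H_2+c\,H_1^3$. Comparing the Taylor coefficients of $\psi^3$
gives $-c/a=c\,a^3$, that is $a^4=-1$. This contradiction proves (iii). $\Box$

\end{document}
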